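\documentclass{amsart}

\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\MR}{\mathrm{MR}}

\begin{document}

\title[The exact range of maximal $L^p$-regularity]{The exact range of maximal $L^p$-regularity in the variational setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of Hilbert spaces. Suppose that $A(t):V\to V^*$ depends measurably on $t$, has coercivity constant $\lambda$ and has norm at most $\Lambda$. By a theorem of Lions, the solution of $u'+Au=f$, $u(0)=0$ satisfies
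\[\|u\|_{L^p(0,T;V)}\leq C\|f\|_{L^p(0,T;V^*)} \qquad (*)\]
for $p=2$, and this is known to persist for $p$ close to $2$. We show that $(*)$ holds for all such $A$ if and only if $|1-2/p|<\lambda/\Lambda$, and for all symmetric $A$ if and only if $|1-2/p|<2\sqrt{\lambda\Lambda}/(\lambda+\Lambda)$. The best constant in de Simon's theorem for self-adjoint operators turns out to be $p/(2\sqrt{p-1})$. For stochastic equations the admissible interval above $2$ is exactly half as long. The stochastic estimate extends to nonlinear equations in reflexive Banach spaces, and this solves two problems of Bechtel and Veraar.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ and $H$ be real separable Hilbert spaces such that $V$ embeds continuously and densely into $H$, and identify $H$ with a subspace of $V^*$. The norms of $V$, $H$ and $V^*$ are denoted by $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$. Complex spaces are included by taking real parts of the inner products. Let $0<T<\infty$ and $0<\lambda\leq\Lambda$, and let $A:(0,T)\to\mathcal L(V,V^*)$ be strongly measurable with
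\begin{equation}\label{eq:form}
\lb A(t)v,v\rb\geq\lambda\|v\|^2,\qquad \|A(t)v\|_*\leq\Lambda\|v\|,\qquad v\in V,\ t\in(0,T).
\end{equation}
We call $A$ \emph{symmetric} if $\lb A(t)v,w\rb=\lb A(t)w,v\rb$ for all $v,w\in V$ and all $t$. For $p\in(1,\infty)$ put $\MR_p=L^p(0,T;V)\cap W^{1,p}(0,T;V^*)$. The function $A$ has \emph{maximal $L^p$-regularity} if for every $f\in L^p(0,T;V^*)$ the problem
\begin{equation}\label{eq:CP}
u'+Au=f,\qquad u(0)=0
\end{equation}
has a unique solution $u\in\MR_p$. By the open mapping theorem there is then a least constant $C_p(A)$ such that
\begin{equation}\label{eq:MR}
\|u\|_{L^p(0,T;V)}\leq C_p(A)\|f\|_{L^p(0,T;V^*)}.
\end{equation}

\begin{example}\label{ex:systems}
Let $D\subset\R^d$ be open, let $H=L^2(D;\R^n)$ and let $V$ be a closed subspace of $H^1(D;\R^n)$ containing the test functions. Suppose that the measurable coefficients $a(t,x)$ satisfy $a\xi\cdot\xi\geq\lambda|\xi|^2$ and $|a\xi|\leq\Lambda|\xi|$ for $\xi\in\R^{n\times d}$. Then \eqref{eq:form} holds for
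\[\lb A(t)v,w\rb=\int_D a(t,x)\nabla v\cdot\nabla w+\lambda v\cdot w\,dx.\]
The term of order zero can be removed by multiplying the solution by $e^{\lambda t}$.
\end{example}

Lions \cite{Lions} proved that \eqref{eq:form} implies maximal $L^2$-regularity. If $A$ does not depend on time, then de Simon's theorem \cite{deSimon} gives maximal $L^p$-regularity for all $p\in(1,\infty)$. For measurable time dependence, Disser, ter Elst and Rehberg \cite{DER} used Sneiberg's lemma to obtain maximal $L^p$-regularity for $p$ in some interval around $2$. On the other hand, Bechtel, Mooney and Veraar \cite{BMV} showed that it can fail for $p\neq2$, even for operators in divergence form. These results leave open for which $p$ it follows from \eqref{eq:form}.

The same question arises for the stochastic equation
\begin{equation}\label{eq:SEE}
du+Au\,dt=f\,dt+(Bu+g)\,dW,
\end{equation}
where $W$ is a cylindrical Brownian motion and the coercivity condition becomes
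\begin{equation}\label{eq:coerc}
\lb Av,v\rb-\tfrac12\|Bv\|_{\rm HS}^2\geq\lambda\|v\|^2.
\end{equation}
Here $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm of operators into $H$. Brze\'zniak and Veraar \cite{BrV} observed that \eqref{eq:coerc} does not guarantee the finiteness of high moments. For symmetric $A$, Bechtel and Veraar \cite{BV} proved by Stein interpolation that $u\in L^p(\Omega\times(0,T);V)$ for some $p>2$. When $V$ embeds compactly into $H$, they deduced that the laws of the solutions are tight in $C([0,T];H)$, uniformly in $(A,B)$. In \cite[Problems 1.5 and 1.6]{BV} they ask whether these results hold without symmetry, and whether they hold for nonlinear monotone operators. They note that the second question seems to be open for deterministic equations as well.

In this note we determine the exact ranges. Condition \eqref{eq:form} implies maximal $L^p$-regularity precisely when
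\[\frac{2\Lambda}{\Lambda+\lambda}<p<\frac{2\Lambda}{\Lambda-\lambda}=2+\frac{2\lambda}{\Lambda-\lambda}\]
(see Theorem \ref{thm:main}, which also treats the symmetric case). For \eqref{eq:SEE} the upper endpoint is $2+\lambda/(\Lambda-\lambda)$. The stochastic estimate requires neither symmetry nor linearity, and $V$ may be any reflexive space (see Theorem \ref{thm:stoch}). Thus both problems in \cite{BV} have a positive answer.

We do not use perturbation arguments. In the deterministic case we test the equation with the gradient of a particular norm on the trace space, and show that this test function makes an angle of at most $\arcsin(1-2/p)$ with $u$. The same angle is familiar from $p$-ellipticity \cite{CD}, where it governs integrability in space. The counterexamples are built from nested oscillations in time, in the spirit of Faraco's staircase laminates \cite{Faraco}. In the stochastic case we estimate the distance in $H$ from $u$ to the balls of $V$. Distances to convex sets are used in this way in invariance criteria such as \cite{ADO}. We then integrate over the radius, as in Gehring's lemma \cite{Gehring}.

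We fix some notation. The inner products of $V$ and $H$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_H$, and $J:V\to V^*$ is the isometry given by $\lb Jv,w\rb=(v,w)$. Its part in $H$ is a positive invertible self-adjoint operator $L$, with $D(L^{1/2})=V$ and $|L^{1/2}v|=\|v\|$. We put
\[\kappa_p=\frac{p}{2\sqrt{p-1}},\qquad\text{so that}\qquad \kappa_p=\kappa_{p'},\quad \kappa_p^{-2}+\Big(1-\frac2p\Big)^2=1.\]

\section{Results}

For $v\in H$, $s>0$ and $p\in[2,\infty)$ define
\[\rho_v(s)=\|e^{-sL}v\|^2,\qquad [v]_p=\Big(\int_0^\infty\rho_v(s)^{p/2}\,ds\Big)^{\frac1p}.\]
The spectral theorem gives $[v]_2^2=\frac12|v|^2$. For $p>2$, $[\,\cdot\,]_p$ is one of the usual norms on the trace space $(H,V)_{1-2/p,p}$ of $\MR_p$. Since our solutions are at first only in $\MR_2$, we work with a truncated version. Fix $p>2$ and $R>0$, write $q=p/2$, and let
\[\phi(\rho)=q\min\{\rho,R\}^{q-1},\qquad \Phi(\rho)=\int_0^\rho\phi(x)\,dx,\qquad \Psi(v)=\int_0^\infty\Phi(\rho_v(s))\,ds.\]
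As $R\to\infty$, we have $\Phi(\rho)\uparrow\rho^q$ and $\Psi(v)\uparrow[v]_p^p$.

\begin{lemma}\label{lem:test}
There is a continuous map $Z:V\to V$ of linear growth such that
\begin{equation}\label{eq:angle}
(Z(v),v)=\Phi(\|v\|^2),\qquad \|Z(v)\|\,\|v\|\leq\kappa_p\Phi(\|v\|^2),\qquad v\in V,
\end{equation}
and such that for all $u\in\MR_2$,
\begin{equation}\label{eq:chain}
\Psi(u(T))-\Psi(u(0))=\int_0^T\lb u',Z(u)\rb\,dt.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in V$ define
\[m_v(\mu)=\int_0^\infty\phi(\rho_v(s))\,2\mu e^{-2\mu s}\,ds,\qquad Z(v)=m_v(L)v.\]
The function $\phi$ is bounded and uniformly continuous, and $|\rho_v(s)-\rho_w(s)|\leq\|v-w\|\,\|v+w\|$. Hence $m_v$ is uniformly bounded and depends continuously on $v$ in the supremum norm. It follows that $Z$ is continuous and has linear growth.

Let $\nu(E)=\|\one_E(L)v\|^2$ be the spectral measure of $v$ in $V$. The function $\rho_v$ decreases from $\|v\|^2$ to $0$, and
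\[-\rho_v'(s)=\int 2\mu e^{-2\mu s}\,d\nu(\mu).\]
By Fubini's theorem,
\[(Z(v),v)=\int m_v\,d\nu=-\int_0^\infty\phi(\rho_v(s))\rho_v'(s)\,ds=\Phi(\|v\|^2).\]
Since $2\mu e^{-2\mu s}\,ds$ is a probability measure, Jensen's inequality gives in the same way
\[\|Z(v)\|^2=\int m_v^2\,d\nu\leq-\int_0^\infty\phi(\rho_v(s))^2\rho_v'(s)\,ds=\int_0^{\|v\|^2}\phi(x)^2\,dx.\]
To prove \eqref{eq:angle} it remains to check that $\rho\int_0^\rho\phi^2\leq\kappa_p^2\Phi(\rho)^2$. As $\kappa_p^2=q^2/(2q-1)$, there is equality for $\rho\leq R$. For $\rho=R(1+y)$ with $y>0$ we have
\[\rho\int_0^\rho\phi^2=\kappa_p^2R^{2q}(1+y)(1+(2q-1)y)\leq\kappa_p^2R^{2q}(1+qy)^2=\kappa_p^2\Phi(\rho)^2.\]

Let $u\in C^1([0,T];V)$. The semigroup decays exponentially on $V$, so we may differentiate under the integral sign to find
\[\frac{d}{dt}\Psi(u)=\int_0^\infty\phi(\rho_u(s))\,(2Le^{-2sL}u,u')_H\,ds=(Z(u),u')_H.\]
This proves \eqref{eq:chain} for such $u$. These functions are dense in $\MR_2$, which embeds into $C([0,T];H)$. Moreover, $u\mapsto Z(u)$ is continuous on $L^2(0,T;V)$, and
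\[|\Psi(v)-\Psi(w)|\leq\|\phi\|_\infty[v-w]_2[v+w]_2\]
shows that $\Psi$ is continuous on $H$. Thus \eqref{eq:chain} extends to $\MR_2$.
\end{proof}

The next estimate involves only the values of the operator along the solution, so it applies to nonlinear equations by taking $a(t)=A(t,u(t))$. The number $\gamma$ plays the role of the cosine of the operator angle in the sense of Gustafson \cite{Gustafson}.

\begin{proposition}\label{prop:upper}
Let $p>2$ and $1-2/p<\gamma\leq1$. Let $u\in\MR_2$ satisfy $u'+a=f$, where $f\in L^p(0,T;V^*)$ and
\begin{equation}\label{eq:cone}
\lb a,u\rb\geq\lambda\|u\|^2,\qquad \lb a,u\rb\geq\gamma\|a\|_*\|u\|
\end{equation}
almost everywhere. Then $\delta=1-\sqrt{(\gamma^{-2}-1)(\kappa_p^2-1)}$ is positive and
\[\|u\|_{L^p(0,T;V)}\leq\frac{\kappa_p}{\lambda\delta}\|f\|_{L^p(0,T;V^*)}+(\lambda\delta)^{-\frac1p}[u(0)]_p.\]
\end{proposition}

\begin{proof}
The inequality $\delta>0$ is equivalent to $\gamma^2>1-\kappa_p^{-2}=(1-2/p)^2$. Fix a time at which \eqref{eq:cone} holds and $u\neq0$. Put $e=u/\|u\|$ and write
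\[J^{-1}a=w_0e+w_1,\qquad Z(u)=z_0e+z_1,\]
where $w_1$ and $z_1$ are orthogonal to $e$ in $V$. By \eqref{eq:cone} and \eqref{eq:angle},
\[w_0\geq\lambda\|u\|,\quad \|w_1\|\leq w_0\sqrt{\gamma^{-2}-1},\quad z_0=\frac{\Phi(\|u\|^2)}{\|u\|},\quad \|z_1\|\leq z_0\sqrt{\kappa_p^2-1}.\]
Consequently $\lb a,Z(u)\rb\geq\delta w_0z_0$. Using also $\Phi(\|u\|^2)\leq\|u\|^p$, we get
\[\lb a,Z(u)\rb\geq\lambda\delta\,\Phi(\|u\|^2),\qquad \|Z(u)\|\leq\kappa_p\Phi(\|u\|^2)^{1-\frac1p}.\]
Both inequalities are trivial where $u=0$. The number $I_R=(\int_0^T\Phi(\|u\|^2)\,dt)^{1/p}$ is finite, because $\Phi$ has linear growth. From \eqref{eq:chain}, $\Psi\geq0$ and H\"older's inequality we obtain
\[\lambda\delta I_R^p\leq[u(0)]_p^p+\kappa_p\|f\|_{L^p(0,T;V^*)}I_R^{p-1}.\]
For nonnegative numbers, $x^p\leq y^p+zx^{p-1}$ implies $x\leq y+z$. Now let $R\to\infty$.
\end{proof}

Exponents below $2$ are reached by a standard duality argument.

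\begin{lemma}\label{lem:dual}
$A$ has maximal $L^p$-regularity if and only if $\widetilde A(t)=A(T-t)^*$ has maximal $L^{p'}$-regularity, and in that case $C_p(A)=C_{p'}(\widetilde A)$.
\end{lemma}

\begin{proof}
It suffices to prove one implication. Assume that $\widetilde A$ has maximal $L^{p'}$-regularity. For $g\in L^{p'}(0,T;V^*)$ let $v=Sg\in\MR_{p'}$ be the solution of $-v'+A^*v=g$, $v(T)=0$. If $u\in\MR_p$ solves \eqref{eq:CP}, then integration by parts gives $\int\lb g,u\rb\,dt=\int\lb f,Sg\rb\,dt$. Thus $u=S^*f$, where $S$ is regarded as an operator into $L^{p'}(0,T;V)$. Conversely, $u=S^*f\in L^p(0,T;V)$ satisfies
\[\int_0^T\lb-v'+A^*v,u\rb\,dt=\int_0^T\lb f,v\rb\,dt\]
for all $v\in C^1([0,T];V)$ with $v(T)=0$. Hence $u'=f-Au$ and $u(0)=0$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$, and suppose that $V$ is infinite dimensional and embeds compactly into $H$.
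\begin{enumerate}
\item Every $A$ satisfying \eqref{eq:form} has maximal $L^p$-regularity if and only if
\[\Big|1-\frac2p\Big|<\frac{\lambda}{\Lambda}.\]
\item Every symmetric $A$ satisfying \eqref{eq:form} has maximal $L^p$-regularity if and only if
\[\Big|1-\frac2p\Big|<\frac{2\sqrt{\lambda\Lambda}}{\lambda+\Lambda}.\]
\end{enumerate}
The conditions are sufficient for arbitrary $V$ and $H$, with a bound for $C_p(A)$ which depends only on $p$, $\lambda$ and $\Lambda$.
\end{theorem}

The necessity rests on the following construction. It produces functions for which the cosine of the angle between $u$ and $-J^{-1}u'$ is nearly constant and equal to $1-2/p$, in the sense of $L^p$.

\begin{lemma}\label{lem:layers}
Let $V$ be as in Theorem \ref{thm:main}. Let $p>2$, $\gamma=1-2/p$ and $\sigma=\sqrt{1-\gamma^2}$. Let $I$ be a bounded open interval and let $c,\e>0$. Then there are a Lipschitz function $u:\overline I\to V$ vanishing at both endpoints, a step function $y\geq0$ with $\|y\|_{L^p(I)}=1$, and step functions $e,e^\perp:I\to V$ which are orthonormal at every point, such that
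\[\|u-ye\|_{L^p(I;V)}\leq\e,\qquad \|J^{-1}u'+cy(\gamma e+\sigma e^\perp)\|_{L^p(I;V)}\leq\e.\]
\end{lemma}

\begin{proof}
Let $q=p/2$, $r>1$ and $N\geq2$. We will use finite unions of intervals
\[I=E_1\supset E_2\supset\dots\supset E_N\supset E_{N+1}=\emptyset\]
such that the measures of the sets $D_j=E_j\setminus E_{j+1}$ are proportional to $r^{-qj}$. We will also use eigenvectors $e_1,\dots,e_N$ of $L$ which are orthonormal in $V$. Put
\[w_i=\sum_{j=i}^N\big(1-\theta_ir^{-(q-1)(j-i)}\big)\one_{D_j},\qquad \theta_i=\frac{\sum_{k=0}^{N-i}r^{-qk}}{\sum_{k=0}^{N-i}r^{-(2q-1)k}}.\]
Then $\int w_i\,dt=0$, and $\|w_i\|_\infty$ is bounded in terms of $r$ and $p$. Define
\[\bar u=\sum_{i=1}^Nr^{i/2}\one_{E_i}e_i,\qquad \bar w=\sum_{i=1}^Nr^{i/2}w_ie_i,\qquad y=\|\bar u\|,\qquad e=\bar u/y.\]
Let $e^\perp$ be the unit vector in the direction of $\bar w-(\bar w,e)e$. On a set $D_j$ where this vector vanishes, take any unit vector in the span of the $e_i$ which is orthogonal to $e$.

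\smallskip
{\em Step 1. Choice of $r$ and $N$:}

On $D_j$, the quotients $(\bar w,\bar u)/y^2$ and $\|\bar w\|^2/y^2$ are equal to
\begin{equation}\label{eq:moments}
\frac{\sum_{k=0}^{j-1}r^{-k}\big(1-\theta_{j-k}r^{-(q-1)k}\big)^m}{\sum_{k=0}^{j-1}r^{-k}}
\end{equation}
with $m=1$ and $m=2$ respectively. As $\min\{j,N-j\}\to\infty$, the numbers $\theta_{j-k}$ converge to $\theta(r)=(1-r^{1-2q})/(1-r^{-q})$, uniformly in $k$. Hence \eqref{eq:moments} converges to the Riemann sum
\[\sum_{k\geq0}(r^{-k}-r^{-k-1})\big(1-\theta(r)r^{-(q-1)k}\big)^m.\]
As $r\downarrow1$, this tends to
\[\int_0^1\Big(1-\frac{2q-1}{q}x^{q-1}\Big)^m\,dx=1-\frac{2q-1}{q^2}=\gamma^2,\qquad m=1,2.\]
The components of $\bar w/y$ along $e$ and $e^\perp$ therefore approach $\gamma^2$ and $\sqrt{\gamma^2-\gamma^4}=\gamma\sigma$. Given $\eta>0$, we can thus fix $r$ and then $j_0$ such that for all $N$,
\[\|\bar w-\gamma y(\gamma e+\sigma e^\perp)\|\leq\eta y\quad\text{on } D_j,\qquad j_0\leq j\leq N-j_0.\]
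On the remaining sets $D_j$, of which there are at most $2j_0$, the left-hand side is at most $Cy$ with $C$ independent of $N$. Since $r^j\leq y^2\leq r^j/(1-r^{-1})$ on $D_j$, the $N$ integrals $\int_{D_j}y^p\,dt$ are comparable to each other, with constants independent of $N$. So for $N$ large enough,
\begin{equation}\label{eq:model}
\|\bar w-\gamma y(\gamma e+\sigma e^\perp)\|_{L^p(I;V)}\leq2\eta\|y\|_{L^p(I)}.
\end{equation}
Fix such an $N$. Neither side of \eqref{eq:model} depends on the positions of the sets or on the choice of the eigenvectors.

\smallskip
{\em Step 2. Choice of the sets and the eigenvectors:}

Let $\eta'>0$ and suppose that $E_i$ has been chosen. Take $\chi_i\in C_c^\infty(I)$ with $\|\chi_i-\one_{E_i}\|_{L^p}\leq\eta'$. The eigenvalues of $L$ tend to infinity, so we can choose $e_i$ with an eigenvalue $\mu_i$ which exceeds the previous ones and satisfies $\|\chi_i'\|_{L^p}\leq\eta'\mu_i$. Next cut $E_i$ into finitely many intervals of length at most $\eta'/\mu_i$. Let $E_{i+1}$ consist of an initial part of each of these intervals, the relative length of this part being the prescribed ratio $|E_{i+1}|/|E_i|$.

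Whatever the later choices are, each interval $I'$ of this partition of $E_i$ satisfies $|I'\cap D_j|/|I'|=|D_j|/|E_i|$ for $j\geq i$. Therefore $\int_{I'}w_i\,dt=0$. It follows that
\[\zeta_i(t)=\mu_i\int_{\inf I}^tw_i(\tau)\,d\tau\]
vanishes at both endpoints of $I$, and that $\|\zeta_i\|_\infty\leq\eta'\|w_i\|_\infty$. Define
\[u=\sum_{i=1}^Nr^{i/2}\Big(\chi_i-\frac c\gamma\zeta_i\Big)e_i.\]
As $J^{-1}e_i=e_i/\mu_i$, we have
\[J^{-1}u'+\frac c\gamma\bar w=\sum_{i=1}^Nr^{i/2}\frac{\chi_i'}{\mu_i}e_i.\]
This function and $u-\bar u$ both have norm $O(\eta')$ in $L^p(I;V)$. In view of \eqref{eq:model}, it remains to choose first $\eta$ and then $\eta'$ small, and to divide $u$ and $y$ by $\|y\|_{L^p(I)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $p=2$ is Lions' theorem. Both classes of operators are invariant under $A\mapsto\widetilde A$, so by Lemma \ref{lem:dual} we may assume that $p>2$.

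\smallskip
{\em Step 1. Sufficiency:}

Let $f\in L^p(0,T;V^*)$ and let $u\in\MR_2$ be the unique solution of \eqref{eq:CP}. By \eqref{eq:form}, the function $a=Au$ satisfies \eqref{eq:cone} with $\gamma=\lambda/\Lambda$. If $A$ is symmetric, then $Q=J^{-1}A(t)$ is self-adjoint on $V$ and $(\Lambda-Q)(Q-\lambda)\geq0$. This gives the Kantorovich inequality
\[(\lambda+\Lambda)(Qv,v)\geq\|Qv\|^2+\lambda\Lambda\|v\|^2\geq2\sqrt{\lambda\Lambda}\,\|Qv\|\,\|v\|,\]
so that \eqref{eq:cone} holds with $\gamma=2\sqrt{\lambda\Lambda}/(\lambda+\Lambda)$. In both cases Proposition \ref{prop:upper} yields \eqref{eq:MR}, and the equation shows that $u\in\MR_p$.

\smallskip
{\em Step 2. Necessity:}

Suppose that the condition on $p$ fails, and let $\gamma$ and $\sigma$ be as in Lemma \ref{lem:layers}. Apply the lemma on an interval $I\subset(0,T)$, with $c=\Lambda$ in case (1) and $c=\sqrt{\lambda\Lambda}$ in case (2). Let $Q(t)\in\mathcal L(V)$ act on the plane with basis $e(t),e^\perp(t)$ by the matrix
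\[c\begin{pmatrix}\gamma&-\sigma\\ \sigma&\gamma\end{pmatrix}\ \text{ in case (1)},\qquad c\begin{pmatrix}\gamma&\sigma\\ \sigma&(1+\sigma^2)/\gamma\end{pmatrix}\ \text{ in case (2)},\]
and on the orthogonal complement by multiplication by $c$. In case (1), $Q(t)$ has norm $\Lambda$ and coercivity constant $\gamma\Lambda\geq\lambda$. In case (2) the matrix is symmetric, with determinant $\lambda\Lambda$ and positive trace $2c/\gamma\leq\lambda+\Lambda$. Its eigenvalues therefore lie in $[\lambda,\Lambda]$. Thus $A=JQ$ belongs to the required class. Since $Qe=c(\gamma e+\sigma e^\perp)$, we have
\[\|u'+Au\|_{L^p(I;V^*)}\leq(1+\Lambda)\e,\qquad \|u\|_{L^p(I;V)}\geq1-\e.\]
Carry this out on disjoint intervals $I_n\subset(0,T)$ with $\e=1/n$, and put $A=\Lambda J$ elsewhere. The corresponding functions $u_n$, extended by zero, belong to $\MR_p$ and vanish at $0$. They show that \eqref{eq:MR} does not hold with any constant.
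\end{proof}

Every positive invertible self-adjoint operator $G$ in a Hilbert space $K$ is of the form $J$: take $V=D(G)$ and $H=D(G^{1/2})$ with the norms $\|Gv\|_K$ and $\|G^{1/2}v\|_K$, so that $V^*=K$. The estimate \eqref{eq:MR} then reads $\|Gu\|_{L^p(0,T;K)}\leq C\|u'+Gu\|_{L^p(0,T;K)}$. Hence the following result gives the best constant in de Simon's theorem for this class of operators.

\begin{corollary}\label{cor:deSimon}
For all $p\in(1,\infty)$ one has $C_p(J)\leq p/(2\sqrt{p-1})$. Equality holds if $V$ is infinite dimensional and embeds compactly into $H$.
\end{corollary}

\begin{proof}
Let $p>2$. The upper bound is Proposition \ref{prop:upper} with $\lambda=\gamma=1$. For the lower bound apply Lemma \ref{lem:layers} with $I=(0,T)$ and $c=\gamma=1-2/p$. Since $\|e-\gamma(\gamma e+\sigma e^\perp)\|=\sigma$, we obtain $\|u'+Ju\|_{L^p(I;V^*)}\leq\sigma+2\e$, whereas $\|u\|_{L^p(I;V)}\geq1-\e$. Thus $C_p(J)\geq1/\sigma=\kappa_p$. The case $p<2$ follows from Lemma \ref{lem:dual}. For $p=2$ the upper bound is the energy estimate, and the lower bound is obtained from $u=\chi v$ with $\chi\in C_c^\infty(0,T)$ and eigenvectors $v$ of large eigenvalue.
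\end{proof}

\begin{remark}\label{rem:systems}
The construction can be carried out with differential operators. Let $V$ consist of the functions of mean zero in $H^1(\mathbb T;\mathbb C^N)$, normed by $\|\partial_xv\|_{L^2}$ with respect to normalized measure. In Lemma \ref{lem:layers} choose $e_j$ such that $\partial_xe_j$ is $e^{ik_jx}$ times the $j$-th coordinate vector. Regard $Q(t)$ as an $N\times N$ matrix acting on the span of the $e_j$, and let $U(x)$ be the diagonal matrix with entries $e^{ik_jx}$. Then $JQ(t)u=-\partial_x(UQ(t)U^{-1}\partial_xu)$. So outside the ranges of Theorem \ref{thm:main}, parabolic systems do not satisfy \eqref{eq:MR} with a constant depending only on $p$, $\lambda$ and $\Lambda$.
\end{remark}

\begin{problem}
What is the exact range of $p$ in Example \ref{ex:systems} for a single equation with real coefficients?
\end{problem}

We turn to stochastic equations. From here on $V$ may be any separable reflexive Banach space which embeds continuously and densely into $H$, and we put $\|v\|=\infty$ for $v\in H\setminus V$. Let $W$ be a cylindrical Brownian motion with respect to a filtration satisfying the usual conditions, and let $\alpha\in(1,\infty)$. By a \emph{variational solution} we mean an adapted process
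\[u\in L^2(\Omega;C([0,T];H))\cap L^\alpha(\Omega\times(0,T);V)\]
such that $du+a\,dt=b\,dW$ in $V^*$. Here $a$ and $b$ are progressively measurable, $\|a\|_*\in L^{\alpha'}(\Omega\times(0,T))$ and $\|b\|_{\rm HS}\in L^2(\Omega\times(0,T))$. For such processes It\^o's formula holds in the form
\begin{equation}\label{eq:Ito}
\tfrac12\,d|u|^2=\big(\tfrac12\|b\|_{\rm HS}^2-\lb a,u\rb\big)\,dt+(u,b\,dW)_H
\end{equation}
(see \cite[Theorem 4.2.5]{LR}). We assume the usual coercivity and growth conditions along the solution: for some function $h\geq0$,
\begin{equation}\label{eq:struct}
\lb a,u\rb-\tfrac12\|b\|_{\rm HS}^2\geq\lambda\|u\|^\alpha-h^\alpha,\qquad \|a\|_*\leq\Lambda\|u\|^{\alpha-1}+h^{\alpha-1}
\end{equation}
almost everywhere on $\Omega\times(0,T)$.

By reflexivity the ball $K_s=\{v\in V:\|v\|\leq s\}$ is a closed convex subset of $H$. Let $d_s(v)$ be the distance in $H$ from $v$ to $K_s$. For $\beta>0$ put $X_\beta=(H,V)_{\beta/(\beta+2),\,\beta+2}$. The description of real interpolation spaces as approximation spaces \cite[Theorem 7.1.7]{BL} states that
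\begin{equation}\label{eq:approx}
\|v\|_{X_\beta}^{\beta+2}\eqsim\int_0^\infty d_s(v)^2s^{\beta-1}\,ds,
\end{equation}
with constants depending only on $\beta$.

\begin{theorem}\label{thm:stoch}
Let $\alpha<p<\alpha+\lambda/(\Lambda-\lambda)$ and $\beta=p-\alpha$.
\begin{enumerate}
\item There is a constant $C$, depending only on $\alpha$, $p$, $\lambda$ and $\Lambda$, such that every variational solution with \eqref{eq:struct} satisfies
\begin{equation}\label{eq:stochest}
\sup_{t\leq T}\E\|u(t)\|_{X_\beta}^{\beta+2}+\E\int_0^T\|u\|^p\,dt\leq C\Big(\E\|u(0)\|_{X_\beta}^{\beta+2}+\E\int_0^Th^p\,dt\Big).
\end{equation}
\item Suppose that $V$ embeds compactly into $H$. Then the laws of any family of such solutions for which the right-hand side of \eqref{eq:stochest} is bounded are tight in $C([0,T];H)$.
\end{enumerate}
\end{theorem}

Both assertions will be derived from the following version of \eqref{eq:Ito} on level sets.

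\begin{lemma}\label{lem:level}
Let $u$ be a variational solution, let $s>0$ and put $Y_t=\frac12d_s(u(t))^2$. There is a continuous martingale $M$ with $M_0=0$ such that almost surely, for all $t\in[0,T]$,
\[Y_t\leq Y_0+M_t+\int_0^t\one_{\{\|u\|>s\}}\big(s\|a\|_*-\lb a,u\rb+\tfrac12\|b\|_{\rm HS}^2\big)\,d\tau.\]
\end{lemma}

\begin{proof}
Let $P$ be the nearest point projection of $H$ onto $K_s$, and let
\[F(v)=\tfrac12|v|^2-\tfrac12d_s(v)^2=\max_{z\in K_s}\big((v,z)_H-\tfrac12|z|^2\big).\]
The maximum is attained at $z=Pv$. Hence for $t_1<t_2$,
\[\begin{aligned}
F(u(t_2))-F(u(t_1))&\geq(u(t_2)-u(t_1),Pu(t_1))_H\\
&\geq-s\int_{t_1}^{t_2}\|a\|_*\,d\tau+\int_{t_1}^{t_2}(Pu(t_1),b\,dW)_H.
\end{aligned}\]
Sum over a partition of an arbitrary subinterval and let the mesh tend to zero. Since $Pu$ is bounded and continuous in $H$, we find that the continuous process
\[\Gamma_t=F(u(t))+s\int_0^t\|a\|_*\,d\tau-\int_0^t(Pu,b\,dW)_H\]
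is nondecreasing. Together with \eqref{eq:Ito} this shows that $Y$ is a continuous semimartingale, and that
\[dY=\big(s\|a\|_*-\lb a,u\rb+\tfrac12\|b\|_{\rm HS}^2\big)\,dt-d\Gamma+dM,\qquad dM=(u-Pu,b\,dW)_H.\]
As $|u-Pu|\leq|u|$, the Burkholder--Davis--Gundy inequality shows that $M$ is a martingale. The quadratic variation satisfies $d[Y]\leq2Y\|b\|_{\rm HS}^2\,dt$. By \cite[Corollary VI.1.9]{RY} the local time of $Y$ at $0$ is therefore
\[\lim_{\e\downarrow0}\frac1\e\int_0^t\one_{\{0\leq Y<\e\}}\,d[Y]\leq\lim_{\e\downarrow0}2\int_0^t\one_{\{0<Y<\e\}}\|b\|_{\rm HS}^2\,d\tau=0.\]
Tanaka's formula now gives $Y_t=Y_0+\int_0^t\one_{\{Y>0\}}\,dY$. Finally, $\{Y>0\}=\{\|u\|>s\}$, and $u-Pu$ vanishes outside this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stoch}]
(1): We may assume that the right-hand side is finite. The condition on $p$ means that
\[3\e:=\lambda-\frac{\beta}{\beta+1}\Lambda>0.\]
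By \eqref{eq:struct} and Young's inequality, on $\{\|u\|>s\}$ the integrand in Lemma \ref{lem:level} is at most
\begin{equation}\label{eq:integrand}
s\Lambda\|u\|^{\alpha-1}-(\lambda-\e)\|u\|^\alpha+Ch^\alpha.
\end{equation}
Take expectations in the lemma, multiply by $\beta s^{\beta-1}$ and integrate over $s\in(0,R)$. Write
\[\Theta_R(v)=\frac\beta2\int_0^Rd_s(v)^2s^{\beta-1}\,ds,\qquad n_R=\min\{\|u\|,R\}.\]
Since $\int_0^{n_R}\beta s^\beta\,ds\leq\frac{\beta}{\beta+1}\|u\|n_R^\beta$, we obtain
\[\E\Theta_R(u(t))+2\e\,\E\int_0^t\|u\|^\alpha n_R^\beta\,d\tau\leq\E\Theta_R(u(0))+C\,\E\int_0^th^\alpha n_R^\beta\,d\tau.\]
All terms are finite, because $n_R$ is bounded. Distinguishing whether or not $Ch^\alpha\leq\e\|u\|^\alpha$, we see that $Ch^\alpha n_R^\beta\leq\e\|u\|^\alpha n_R^\beta+C'h^p$. Absorb the first of these terms, let $R\to\infty$ and use \eqref{eq:approx}.

(2): The constants below are uniform over the family. By \eqref{eq:struct},
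\[\|a\|_*^{\alpha'}+\|b\|_{\rm HS}^2\leq C(\|u\|+h)^\alpha.\]
So by (1), $\|a\|_*$ is bounded in $L^{\alpha'}$ and $\|b\|_{\rm HS}$ is bounded in $L^m$, where $m=2p/\alpha>2$. By \cite[Lemma 2.1]{FG}, $\int_0^\cdot b\,dW$ is then bounded in $L^m(\Omega;W^{\theta,m}(0,T;H))$ for every $\theta<1/2$. The Sobolev embedding, together with H\"older's inequality for $\int_0^\cdot a\,d\tau$, shows that the family is bounded in probability in $C^\eta([0,T];V^*)$ for some $\eta>0$.

Next, stop the inequality of Lemma \ref{lem:level} when $Y$ first reaches a level $x>0$. Using \eqref{eq:integrand} we get
\[x\,\P\Big(\sup_{t\leq T}Y_t\geq x\Big)\leq\E Y_0+C\,\E\int_0^T\one_{\{\|u\|>s\}}(\|u\|+h)^\alpha\,dt\leq Cs^{-\beta}.\]
In the last step we used (1), \eqref{eq:approx} and the fact that $d_s$ decreases in $s$. Consequently, for every $\e>0$ there are radii $s_n$ such that, with probability at least $1-\e$, the whole path of $u$ lies in
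\[\{v\in H: d_{s_n}(v)\leq1/n\ \text{ for all } n\geq1\}.\]
This set is closed and totally bounded in $H$, hence compact. The metrics of $H$ and $V^*$ are therefore uniformly equivalent on it, and the Arzel\`a--Ascoli theorem gives tightness.
\end{proof}

\begin{remark}\label{rem:BV}
\
\begin{enumerate}
\item[(i)] The coercivity condition is often assumed with $h^\alpha$ replaced by $\ell=h^\alpha+C_0|u|^2$. Put $m=2p/\alpha$ and suppose that $(m-2)(\Lambda-\lambda)<\lambda$. This holds in the whole range of Theorem \ref{thm:stoch} if $\alpha\geq2$, and for $p$ close to $\alpha$ otherwise. Coercivity and growth give $\frac12\|b\|_{\rm HS}^2\leq(\Lambda-\lambda+\e)\|u\|^\alpha+C_\e\ell$. By \eqref{eq:Ito}, the drift of $|u|^m$ is thus at most
\[m|u|^{m-2}\Big(\frac{m-1}2\|b\|_{\rm HS}^2-\lb a,u\rb\Big)\leq C|u|^{m-2}\ell\leq C(|u|^m+h^p).\]
Localization and Gronwall's lemma bound $\sup_t\E|u(t)|^m$ by a multiple of $\E|u(0)|^m+\E\int_0^Th^p\,dt$. We may then apply the theorem with $\ell^{1/\alpha}$ in place of $h$. Both assertions remain true, with $\E|u(0)|^m$ added on the right of \eqref{eq:stochest} and with $C$ depending also on $C_0$ and $T$.
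\item[(ii)] For \eqref{eq:SEE} take $a=Au-f$ and $b=Bu+g$. If \eqref{eq:coerc} holds and $\|Av\|_*\leq\Lambda\|v\|$, then for every $\e>0$ we have \eqref{eq:struct} with $\alpha=2$, with $\lambda-\e$ in place of $\lambda$ and with $h=C_\e(\|f\|_*+\|g\|_{\rm HS})$. Also $X_{p-2}=(H,V)_{1-2/p,p}$. When $V$ is a Hilbert space, we can write $du+Ju\,dt=(Ju-a)\,dt+b\,dW$, where the data are now known to be in $L^p$. The path regularity in \cite[Theorem 1.2]{BV} follows from that theorem applied to the symmetric pair $(J,0)$. Together with (i), this solves \cite[Problem 1.5]{BV}.
\item[(iii)] For nonlinear equations take $a=A(t,u)$ and $b=B(t,u)$. Under the hypotheses of the monotone theory a variational solution exists \cite[Theorem 4.2.4]{LR}, and it satisfies \eqref{eq:struct} in the form considered in (i). This solves \cite[Problem 1.6]{BV}. Monotonicity is not used in the estimates.
\end{enumerate}
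\end{remark}

It is also asked in the introduction of \cite{BV} whether all $p\in[2,\infty)$ can be reached in the weaker norm of $L^2(\Omega;L^p(0,T;V))$. Our last example shows that they cannot, and that the exponent in Theorem \ref{thm:stoch} is optimal for $\alpha=2$. The operators are of the kind used in \cite{BrV}.

\begin{example}\label{ex:stoch}
Let $V$ be as in Theorem \ref{thm:main}, let $\vartheta=\Lambda-\lambda>0$ and let $p=2+\lambda/\vartheta$. Let $W$ be a real Brownian motion. The pair $A=\Lambda J$, $B=\sqrt{2\vartheta}\,L^{1/2}$ satisfies \eqref{eq:coerc}. There is a constant $f\in V^*$ such that the solution of \eqref{eq:SEE} with $g=0$ and $u(0)=0$ has $\int_0^T\|u\|^p\,dt=\infty$ almost surely.
\end{example}

\begin{proof}
Let $(e_n)_{n\geq1}$ be eigenvectors of $L$ which are orthonormal in $V$, with eigenvalues $\mu_n$, and let $f=\sum_n2^{-n}Je_n$. The coordinates $y_n=(u,e_n)=\mu_n(u,e_n)_H$ satisfy
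\[dy_n=\mu_n(2^{-n}-\Lambda y_n)\,dt+\sqrt{2\vartheta\mu_n}\,y_n\,dW,\qquad y_n(0)=0.\]
So $y_n$ has the same law as $2^{-n}\xi(\mu_n\,\cdot)$, where $d\xi=(1-\Lambda\xi)\,dt+\sqrt{2\vartheta}\,\xi\,dW$ and $\xi(0)=0$. For $t>0$ the diffusion $\xi$ takes values in $(0,\infty)$. It is positive recurrent, with invariant density proportional to
\[x^{-2-\Lambda/\vartheta}e^{-1/(\vartheta x)}=x^{-1-p}e^{-1/(\vartheta x)}.\]
The $p$-th moment of this density is infinite. By the ergodic theorem, $\frac1t\int_0^t\xi^p\,d\tau\to\infty$ almost surely as $t\to\infty$. We can therefore choose $\mu_n$ so large that $\P(\int_0^Ty_n^p\,dt\leq n)\leq1/n$. As $\|u\|\geq y_n$ for every $n$, the assertion follows.
\end{proof}

Lemma \ref{lem:test} depends on the Hilbert space structure of $V$, whereas Lemma \ref{lem:level} does not. This leaves the following question.

\begin{problem}
Is the exponent $\alpha+\lambda/(\Lambda-\lambda)$ optimal for deterministic equations when $V$ ranges over all reflexive Banach spaces?
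\end{problem}

\end{document}
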